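\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{\textsc{CompletenessC}}
\newcommand{\FE}{\textsc{FacetEnumeration}}
\newcommand{\Verify}{\textsc{Verify}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Convex Hulls, Greedy Flags, and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Joswig and Ziegler used homology to decide whether a partial vertex--facet
incidence matrix of a $d$-polytope is complete. If every facet has at most
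$d+c$ listed vertices, their running time is a polynomial whose degree is
linear in~$c$. We lower the degree to $\sqrt{2c}+O(1)$, again using only the
incidences. The same exponent follows for facet and vertex enumeration, in
terms of input plus output. The reason is that incompleteness always shows on
a flag which is chosen greedily in all but $\sqrt{2c}+2$ steps; this bound is
asymptotically sharp up to a factor of $\sqrt2$. Under the Exponential Time
Hypothesis, no general algorithm for the homology test has an exponent $o(c)$.
\end{abstract}

\section{Introduction}

The \emph{convex hull problem} asks for the facets of a polytope given by its
vertices or, by polarity, for the vertices of a polytope given by
inequalities. Since the output can be exponentially larger than the input,
running times are measured in the size of both. In this sense facet
enumeration is polynomial for simplicial polytopes~\cite{AF}. The difficulty
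lies in \emph{degeneracy}: a facet of a $d$-polytope may have more than $d$
vertices. Avis, Bremner and Seidel~\cite{ABS} gave families on which the
standard algorithms need superpolynomial time.

It is therefore natural to ask what it costs to allow $d+c$ vertices per
facet. Reverse search~\cite{AF} and primal--dual pivoting~\cite{BFM} work with
bases, of which a facet has up to $\binom{d+c}{c}$. Recursive gift
wrapping~\cite{Swart} descends into the faces of the facets. Reimers and
Stougie~\cite{RS} enumerate the vertices of a polytope $\{x\ge0:Ax=b\}$ with an
exponent linear in the branch-width of~$A$; for $c$ equations this gives an
exponent $O(c)$. The recent certificates of Allamigeon, Id-Sahra and
Strub~\cite{AIS} have polynomial size for simple polytopes, but can be
exponentially large on degenerate input.

Joswig and Ziegler~\cite{JZ} reduced the convex hull problem to a decision
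problem without coordinates, called \CC: given the incidences between $n$ of
the vertices and $m$ of the facets of a $d$-polytope, is anything missing?
Their main theorem says that nothing is missing if and only if a certain
homology group is non-zero \cite[Thm.~5.1]{JZ}. If each facet has at most
$d+c$ listed vertices, this leads to Gaussian elimination on matrices with up
to $\binom{d+c}{c+1}m$ rows or columns, and thus to a polynomial algorithm for
fixed~$c$ \cite[Cor.~5.2]{JZ}. Here, and in all published bounds that we know
of, the worst-case exponent is at least linear in~$c$.

Our main result, Theorem~\ref{thm:main}, solves \CC{} in time
\[
O\big(d^2(d+c)\,(m+n)^{\sqrt{2c}+4}\big)
\]
and polynomial space. The implied constant is absolute. The hypothesis is also
weaker than in~\cite{JZ}: for each single incidence it suffices that
\emph{either} the facet \emph{or} the vertex takes part in at most $d+c$
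incidences. We obtain a certificate of incompleteness with
$O((1+\sqrt c)\log(dm))$ bits when all facets are small
(Section~\ref{sec:certificate}), and a convex hull algorithm with exponent
$\sqrt{2c}+O(1)$ (Section~\ref{sec:enumeration}). Section~\ref{sec:homology}
shows that, under the Exponential Time Hypothesis, the same gain cannot come
from a faster general homology algorithm.

The idea is to look at a largest facet of the current face. If it misses only
few vertices, then a shallow search reduces the face to this one facet. If it
misses many, then so does every facet, and branching over all of them removes
much of the degeneracy. Several ingredients are known. A descent through
largest intersections, and the search for a ridge with only one neighbor,
appear in \cite[Sect.~6]{JZ}. Connectivity is used to skip facets in the
adjacency decomposition method; see~\cite{BDS}. Following a greedy rule with
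few exceptions is known as limited discrepancy search~\cite{HG}. What we add
is a bound on the number of exceptions.

Two limitations should be stated. The bound of~\cite{JZ} involves only a fixed
power of~$m$, so it can be the better one when $m$ is a large power of~$d$; our
improvement concerns the worst-case exponent in the input size. Moreover, one
would really like an exponent that does not depend on $c$ at all. We can
neither achieve this nor rule it out.

\section{\CC{} via descents}

For standard facts on polytopes we refer to~\cite{Z}. The \emph{incidence
matrix} of a polytope has a row for each facet and a column for each vertex,
with an entry $1$ if the vertex lies on the facet, and $0$ otherwise. A
\emph{minor} arises by deleting rows and columns. It is \emph{complete} if
nothing was deleted.

\medskip\noindent
\CC$(d,J)$:\\
\textbf{Input:} integer $d\ge1$; minor $J\in\{0,1\}^{m\times n}$ of the
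incidence matrix of a $d$-polytope~$P$\\
\textbf{Output:} \textbf{yes} if $J$ is complete, \textbf{no} otherwise
\medskip

The polytope $P$ is not part of the input; it is used only in the proofs. Let
$\cV$ and $\cF$ be the sets of \emph{listed} vertices and facets, that is, the
columns and rows of~$J$. We regard a row as the set of listed vertices on the
corresponding facet.

A \emph{cell} is either $\cV$ or an intersection of rows. Each cell $G$ is the
vertex set of a face of $\conv(\cV)$. By the dimension, the faces and the
facets of $G$ we mean those of $\conv(G)$, with faces identified with their
vertex sets. As usual $\dim\emptyset=-1$, and $\emptyset$ is the only facet of
a point. A cell properly contained in $G$ is a proper face of~$G$, and hence
has smaller dimension.

The \emph{children} of $G$ are the maximal cells properly contained in~$G$.
They are the maximal sets among the $G\cap F$ with $F\in\cF$ and
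$G\not\subseteq F$, so there are at most $m$ of them. A largest set of this
form is the \emph{greedy child} of~$G$; ties are broken in favor of the first
row.

\begin{dfn}
A \emph{descent} from a cell $G$ is a sequence
\[
G=H_0\supset H_1\supset\dots\supset H_\ell
\]
in which each cell is a child of its predecessor and $H_\ell$ has no child. A
step is \emph{greedy} if it leads to the greedy child. The descent is
\emph{$i$-regular} if $\ell=i+1$ and if, for $0<a<\ell$, some cell other than
$H_a$ lies strictly between $H_{a+1}$ and $H_{a-1}$.

A cell is \emph{saturated} if all its faces are cells. The pair $(G,i)$ is
\emph{good} if $G$ is saturated and $\dim G=i$.
\end{dfn}

Since intersections of cells are cells, $G$ is saturated as soon as all its
facets are cells. Faces of saturated cells are saturated. If $(G,i)$ is good,
then the children of $G$ are its facets, and the descents from $G$ are its
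complete flags. All of these are $i$-regular by the \emph{diamond property}:
an interval of length two in a face lattice has exactly two middle elements
\cite[Thm.~2.7]{Z}.

Two facets of a polytope are \emph{adjacent} if they intersect in a ridge.

\begin{lem}\label{lem:row}
Let $G$ be the row of a listed facet~$F$. If $(G,d-1)$ is good, then all
vertices of $F$ and all facets of $P$ adjacent to $F$ are listed.
Consequently, $J$ is complete if and only if $m\ge1$ and $(G,d-1)$ is good for
every row~$G$.
\end{lem}

\begin{proof}
Since $\dim G=d-1$, we have $\aff(G)=\aff(F)$. Each facet $X$ of $G$ is a child
of~$G$, so $X=G\cap F'$ for a listed facet $F'$ that does not contain~$G$. The
inequality of~$F'$, restricted to $\aff(F)$, defines the facet $X$ of
$\conv(G)$, and it is valid on~$F$. Thus $F$ satisfies all facet inequalities
of $\conv(G)$, which gives $F=\conv(G)$. Moreover, $F'$ is the facet of $P$
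adjacent to $F$ along~$X$.

The last assertion follows because the adjacency graph of the facets of $P$ is
connected, and every vertex lies on a facet.
\end{proof}

\section{Saturation via probes}

There are too many descents to inspect them all. In this section we show that
few of them suffice if the cell has a large saturated face.

\begin{dfn}
Let $G$ be a cell, $i\ge\dim G$ and $t\ge0$. The \emph{$t$-probe} of $(G,i)$
inspects all descents from $G$ in which every step after the first $t$ steps
is greedy. It \emph{succeeds} if all of them are $i$-regular.
\end{dfn}

Suppose that the $t$-probe of $(G,i)$ succeeds. Then so does the $t'$-probe
for every $t'\le t$. Furthermore:
\begin{itemize}
\item[(P1)] We have $\dim G=i$, because there is a descent with $i+1$ steps,
  each of which lowers the dimension.
\item[(P2)] If $t\ge1$ and $H$ is a child of~$G$, then the $(t-1)$-probe of
  $(H,i-1)$ succeeds. Indeed, deleting the first cell of an $i$-regular
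  descent leaves an $(i-1)$-regular one. By (P1), every child of $G$ is then a
  facet of~$G$.
\end{itemize}

The first lemma is a counterpart of pulling a vertex~$p$: only the facets that
miss $p$ need attention.

\begin{lem}\label{lem:pull}
Let $G$ be a cell with $\dim G\le i$ such that the $2$-probe of $(G,i)$
succeeds, and let $p\in G$. Suppose that some child of $G$ misses~$p$, and
that every child which misses $p$ is saturated. Then $G$ is saturated.
\end{lem}

\begin{proof}
By (P1) we have $\dim G=i$. If $i=0$, then the child that misses $p$ is
$\emptyset$, and we are done. So let $i\ge1$.

The facets of $G$ that miss $p$ are connected under adjacency, and every other
facet of $G$ is adjacent to one of them. To see this, pass to the polar of
$\conv(G)$. Take an affine function that vanishes on the facet corresponding
to $p$ and is positive on the rest of the polar. Every vertex which does not
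maximize this function has a neighbor with a larger value, and the maximizing
vertices span a face, whose graph is connected \cite[Lect.~3]{Z}. This gives
both claims.

Now let $H$ be a child that misses~$p$. By (P2) it is a facet of~$G$. Let $H'$
be a facet of $G$ adjacent to~$H$. As $H$ is saturated, $K=H\cap H'$ is a child
of~$H$. The $2$-probe inspects a descent that starts with
$G\supset H\supset K$. Hence some cell other than $H$ lies strictly between
$K$ and~$G$. By the diamond property this cell is~$H'$, so $H'$ is a child
of~$G$.

Starting from one child that misses~$p$, we conclude first that all facets
missing $p$ are children, and then that all remaining facets are children.
\end{proof}

\begin{lem}\label{lem:probe}
Let $W\subseteq G$ be cells, with $W$ saturated and $\dim G\le i$. If the
$t$-probe of $(G,i)$ succeeds for some $t>|G\setminus W|$, then $G$ is
saturated.
\end{lem}

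\begin{proof}
We use induction on $g=|G\setminus W|$. For $g=0$ there is nothing to prove.
Let $g\ge1$, so that $t\ge2$. Choose a child of $G$ that contains~$W$, and a
vertex $p\in G$ outside this child. Then $p\notin W$.

Let $H$ be any child of $G$ that misses~$p$. The cell $H\cap W$ is a face
of~$W$, so it is saturated. Since $p$ lies in $G\setminus W$ but not in~$H$,
\[
|H\setminus(H\cap W)|\ \le\ g-1\ <\ t-1 .
\]
By (P2) the $(t-1)$-probe of $(H,i-1)$ succeeds, so $H$ is saturated by
induction. Now Lemma~\ref{lem:pull} applies.
\end{proof}

To estimate the cost of a probe, let $i<d$, $|G|\le s$ and $m,s\ge1$. At most
$m^t$ descents are inspected, each with at most $d$ steps. A greedy step takes
time $O(sm)$. So does the regularity test at~$H_a$: it amounts to finding a
row $F$ such that $H_{a-1}\cap F$ differs from $H_a$ and lies strictly between
$H_{a+1}$ and $H_{a-1}$. Listing all children of a cell takes time $O(sm^2)$,
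and this is needed $O(dm^{t-1})$ times. Thus the $t$-probe takes time
\begin{equation}\label{eq:probe}
O(ds\,m^{t+1}).
\end{equation}

\section{\CC{} via greedy descents}

The following algorithm decides whether a pair $(G,i)$ is good. Its parameter
$k$ bounds both the depth of the probes and the number of times the recursion
may still branch.

\medskip
\noindent\begin{minipage}{\textwidth}
\hrule\smallskip
\textbf{Algorithm 1:} \Verify$(G,i,k)$
\smallskip\hrule\smallskip
\textbf{Input:} cell $G$; integers $i\ge\dim G$ and $k\ge2$ with
$|G|\le i+\binom k2$\\
\textbf{Output:} \textbf{yes} if $(G,i)$ is good, \textbf{no} otherwise
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $i=-1$, return \textbf{yes}.
\item If the $k$-probe of $(G,i)$ fails, return \textbf{no}.
\item Let $W$ be the greedy child of $G$.
\item If $|G\setminus W|<k$, return \Verify$(W,i-1,k)$.
\item Otherwise call \Verify$(H,i-1,k-1)$ for every child $H$ of~$G$. Return
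  \textbf{yes} if all these calls do, and \textbf{no} if not.
\end{enumerate}
\hrule
\end{minipage}
\medskip

\begin{lem}\label{lem:verify}
Algorithm~1 is correct. For $i<d$, $|G|\le s$ and $m,s\ge1$ it runs in time
$O(d^2s\,m^{k+1})$ and in polynomial space.
\end{lem}

\begin{proof}
We first check that the recursive calls receive valid input. If Step~3 is
reached, then $i\ge0$ and the greedy descent from $G$ has $i+1$ steps. So $W$
exists and $|W|\ge i$. Every child has dimension at most $i-1$. In Step~4 we
have $|W|\le|G|-1\le(i-1)+\binom k2$. In Step~5 every child $H$ satisfies
\[
|H|\ \le\ |W|\ \le\ |G|-k\ \le\ i+\binom k2-k\ =\ (i-1)+\binom{k-1}2 .
\]
Together with $|W|\ge i$ this also gives $\binom{k-1}2\ge1$, that is,
$k-1\ge2$.

Correctness follows by induction on~$i$. For $i=-1$ we have $G=\emptyset$, and
the pair is good. Let $i\ge0$. If $(G,i)$ is good, then the probe succeeds and
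$(H,i-1)$ is good for every child~$H$, so the answer is \textbf{yes}.
Conversely, suppose that the answer is \textbf{yes}. Then $\dim G=i$ by (P1).
If the answer comes from Step~4, then $W$ is saturated, and so is $G$ by
Lemma~\ref{lem:probe}. If it comes from Step~5, then all children are
saturated, and so is $G$ by Lemma~\ref{lem:pull}, applied with any
$p\in G\setminus W$.

Let $T(i,k)$ be the worst-case running time. We charge the calls with $i=-1$
to their callers, so $T(-1,k)=0$. By~\eqref{eq:probe} there is an absolute
constant $C$ with
\[
T(i,k)\ \le\ Cds\,m^{k+1}+\max\{T(i-1,k),\ m\,T(i-1,k-1)\}.
\]
Induction gives $T(i,k)\le(i+1)\,Cds\,m^{k+1}$. Both the recursion and the
probes can be carried out depth first, with depth at most~$d$.
\end{proof}

Fix an integer $c\ge0$, and call a row or column of $J$ \emph{short} if it
contains at most $d+c$ ones. Let $k(c)$ be the least integer $k\ge2$ with
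$\binom k2>c$. For this $k$ we have $(k-2)^2\le(k-1)(k-2)\le2c$, and hence
\[
k(c)\ \le\ \sqrt{2c}+2 .
\]

\begin{thm}\label{thm:main}
Suppose that every entry $1$ of $J$ lies in a short row or in a short column.
Then \CC$(d,J)$ can be decided deterministically, in polynomial space and in
time
\[
O\big(d^2(d+c)\,(m+n)^{k(c)+2}\big).
\]
\end{thm}

\begin{proof}
Put $k=k(c)$. If $J$ has no row, or has a row without a~$1$, answer
\textbf{no}. Otherwise call \Verify$(G,d-1,k)$ for every short row~$G$. This is
allowed, since $|G|\le d+c\le(d-1)+\binom k2$. Do the same for the transpose
of~$J$, which is an incidence matrix minor of the polar of~$P$. Answer
\textbf{yes} if and only if all calls do. The bounds on time and space follow
from Lemma~\ref{lem:verify}, and a complete minor is accepted.

Now suppose that all calls return \textbf{yes}. We claim that for every listed
facet~$F$, all its vertices and all adjacent facets are listed. By
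connectivity this implies that $J$ is complete. If the row of $F$ is short,
the claim is Lemma~\ref{lem:row}.

If not, then $d\ge2$, and every listed vertex $v$ of $F$ has a short column.
Lemma~\ref{lem:row}, applied to the polar, shows that all neighbors of $v$ and
all facets through $v$ are listed. Since $F$ has a listed vertex and its graph
is connected, all vertices of $F$ are listed. Hence so are all facets that
meet~$F$.
\end{proof}

The number $c$ need not be supplied, as its least admissible value can be read
off from~$J$.

\section{A short certificate for \textsc{Incompleteness}}
\label{sec:certificate}

The certificate in \cite[Thm.~6.4]{JZ} is a set of $d-1$ vertices. Algorithm~1
yields a certificate that consists of at most $k(c)+1$ rows and their
positions in a descent. As in~\cite{JZ}, the input is assumed to be valid.

\begin{thm}\label{thm:certificate}
Suppose that $m\ge1$ and that all rows of $J$ are short. Then $J$ is
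incomplete if and only if some descent from a row has at most $k(c)$
non-greedy steps and is not $(d-1)$-regular. Such a descent can be encoded in
$O((1+\sqrt c)\log(2dm))$ bits and checked in time $O(d(d+c)m)$.
\end{thm}

\begin{proof}
If $J$ is complete, then all descents from rows are $(d-1)$-regular. If not,
then by Lemmas~\ref{lem:row} and~\ref{lem:verify} the call
\Verify$(G,d-1,k(c))$ returns \textbf{no} for some row~$G$. This answer
originates in Step~2 of a call \Verify$(H,i,k')$. The recursion leads from $G$
to $H$ in $d-1-i$ steps, at most $k(c)-k'$ of which are non-greedy. Append the
descent on which the $k'$-probe of $(H,i)$ fails. The result has at most
$k(c)$ non-greedy steps and is not $(d-1)$-regular.

To encode it, give the initial row and, for each non-greedy step, its position
and a row that cuts out the new cell. A proper subset $H'=H\cap F$ of $H$ is a
child of $H$ if and only if no row $F'$ satisfies
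$H'\subsetneq H\cap F'\subsetneq H$. Thus each step can be reconstructed and
tested in time $O((d+c)m)$.
\end{proof}

The square root in this criterion cannot be improved.

\begin{prop}\label{prop:sharp}
Let $g\ge3$, $d=g(g+1)$ and $c=g(g-1)$. There is an incomplete incidence
matrix minor of a $d$-polytope, with all rows short, in which every descent
from a row with fewer than $g-2$ non-greedy steps is $(d-1)$-regular. Note
that $g-2>\sqrt c-2$.
\end{prop}

\begin{proof}
Take a basis $e_0$, $t_j$, $e_{jl}$ $(1\le j,l\le g)$ of $\R^{d+1}$, and mark
the dual basis by stars. Put
\[
B_j=\{t_j\pm e_{jl}:1\le l\le g\},\qquad z_j=t_j+e_0 .
\]
These $d+g^2$ points span a $d$-polytope $P$ in the hyperplane
$\sum_jt_j^*=1$. Each of them is a vertex, being the unique maximizer of
$\pm e_{jl}^*$ or of $t_j^*+e_0^*$. Each $B_j$ is the vertex set of a
$g$-dimensional cross polytope. We list all the vertices, and the inequalities
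\[
e_0^*\ge0,\qquad
t_j^*-\sum_l\sigma_le_{jl}^*\ge0\quad(1\le j\le g,\ \sigma\in\{\pm1\}^g).
\]
The first one is strict exactly at $z_1,\dots,z_g$. Each of the others is
strict exactly at $z_j$ and at $g$ points of~$B_j$. In both cases the
remaining vertices span a linear space of dimension~$d$, so these inequalities
define facets, with at most $d+g^2-g=d+c$ vertices each. The vector $e_0$
satisfies all of them but does not lie in the cone over~$P$. So the minor is
incomplete.

The cells are the sets
\[
[G_1,\dots,G_g;\varepsilon]\ =\ G_1\cup\dots\cup G_g\ \cup\
\{z_j:\varepsilon=1\text{ and }G_j=B_j\},
\]
where $G_j$ is a face of $B_j$ and $\varepsilon\in\{0,1\}$. Let $u$ be the
number of indices with $G_j=B_j$; we require $\varepsilon=0$ if $u=0$. This
identifies the cells with a subposet of the product $\Lambda$ of the face
lattices of the $B_j$ and the chain $\{0<1\}$. Here $\Lambda$ is the face
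lattice of a $d$-polytope, the pyramid over the join of the cross polytopes,
and the rows are its coatoms.

Call a cell \emph{critical} if $\varepsilon=u=1$. If a cell is not critical,
then all its lower covers in $\Lambda$ are cells, so they are its children.
Therefore a descent from a row that avoids the critical cells is
$(d-1)$-regular.

Any other descent from a row starts with $\varepsilon=1$ and $u=g-1$. Up to
its first critical cell it keeps $\varepsilon=1$, and it makes $g-2$ steps
that lower $u$ by one. Each of these removes $g+1$ vertices, whereas switching
to $\varepsilon=0$ would remove only $u<g$. So none of these steps is greedy.
\end{proof}

\section{\FE{} via \CC}\label{sec:enumeration}

If coordinates are available, the certificate can be turned into a new facet.

\begin{cor}\label{cor:enumeration}
Let $P$ be a $d$-polytope, given by rational points of total encoding
length~$L$. Suppose that $P$ has $M$ facets, each with at most $d+c$ vertices.
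Then the facets can be computed in time $M^{k(c)+3}L^{O(1)}$, where the
exponent of $L$ does not depend on~$c$.
\end{cor}

\begin{proof}
By Gaussian elimination and linear programming we may assume that $P$ is
full-dimensional, that $d\ge1$, and that the input is its vertex set~$\cV$. We
use the following subroutine. Given faces $A\subsetneq H$ of $P$ and a vertex
$p\in H\setminus A$, it finds a facet of $H$ that contains $A$ and misses~$p$.
For this, consider the polyhedron of affine functions on $\aff(H)$ that are
non-negative on~$H$, vanish on~$A$, and take the value $1$ at~$p$. Its
vertices define the facets in question, and one vertex can be found in
polynomial time~\cite{GLS}.

Start with a list containing one facet of~$P$, and run Algorithm~1 on all
rows. If all calls return \textbf{yes}, the list is complete. Otherwise we
obtain a descent $H_0\supset\dots\supset H_\ell$ that is not $(d-1)$-regular.
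Since all vertices are listed, it consists of faces of~$P$, and
$\dim H_0=d-1$. One of three cases occurs.
\begin{enumerate}
\item Some step $H_a\supset H_{a+1}$ lowers the dimension by at least two. Let
  $H=H_a$, and let $X$ be a facet of $H$ that contains~$H_{a+1}$.
\item $H_\ell\ne\emptyset$. Let $H=H_\ell$, and let $X$ be any facet of~$H$.
\item The descent is a complete flag, and some $H_a$ is the only cell strictly
  between $H_{a+1}$ and $H_{a-1}$. Let $H=H_{a-1}$, and let $X$ be the facet of
  $H$ that contains $H_{a+1}$ and misses a vertex of $H_a\setminus H_{a+1}$.
\end{enumerate}
In each case the subroutine finds~$X$, and $X$ is not a cell. A second call
finds a facet $F$ of $P$ that contains $X$ but not~$H$. Then $F\cap H=X$, so
$F$ is not yet listed. We add it and repeat. There are $M$ rounds, and each
takes time $M^{k(c)+2}L^{O(1)}$.
\end{proof}

By polarity, the same bound holds for computing the $M$ vertices of a polytope
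given by inequalities, if each vertex lies on at most $d+c$ facets. This
covers every bounded set $\{x\ge0:Ax=b\}$ with $c$ equations, since such a
polytope has at most $d+c$ facets altogether.

\section{A comparison with simplicial homology}\label{sec:homology}

For a $0/1$-matrix~$J$, let $\Gamma(J)$ be the simplicial complex of all
subsets of its rows. The criterion of \cite[Thm.~5.1]{JZ} is that an incidence
matrix minor of a $d$-polytope is complete if and only if
$\widetilde H_{d-1}(\Gamma(J);\Z_2)\ne0$. The algorithm given there computes
this group without using that $J$ comes from a polytope. For algorithms of
this kind a linear exponent is presumably unavoidable. Our proof is a
parameterized version of the passage from graphs to facet lists by Alexander
duality, which Adamaszek and Stacho~\cite{AS} used to prove NP-hardness of
homology.

\begin{prop}\label{prop:homology}
Assume the Exponential Time Hypothesis, and let $f$ be a computable function.
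No algorithm decides whether $\widetilde H_{d-1}(\Gamma(J);\Z_2)\ne0$ in time
$f(c)(m+n)^{o(c)}$ for all $d$, $c$ and all matrices
$J\in\{0,1\}^{m\times n}$ with at most $d+c$ ones per row.
\end{prop}

\begin{proof}
Consider a graph on $\nu$ nodes that is partitioned into $q\ge2$ non-empty
independent sets. Under the hypothesis, the existence of a $q$-clique cannot
be decided in time $f(q)\nu^{o(q)}$ for any computable~$f$
\cite[Sect.~14.4]{Cygan}.

Replace every node by two non-adjacent copies, and let $\Delta$ be the clique
complex of the resulting graph on $n=2\nu$ nodes. Then $\dim\Delta\le q-1$. If
there is no $q$-clique, then $\dim\Delta<q-1$. If there is one, then its $2q$
copies span the boundary of a cross polytope, which is a non-zero cycle of top
dimension. Hence $\widetilde H_{q-1}(\Delta;\Z_2)\ne0$ if and only if there is
a $q$-clique.

Let the rows of $J$ be the complements of the pairs of non-adjacent nodes.
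Then $\Gamma(J)$ consists of the sets whose complement is not in~$\Delta$.
Combinatorial Alexander duality~\cite{BT} gives
\[
\widetilde H_{n-q-2}(\Gamma(J);\Z_2)\ \cong\ \widetilde H^{q-1}(\Delta;\Z_2)
\ \cong\ \widetilde H_{q-1}(\Delta;\Z_2).
\]
Put $d=n-q-1$ and $c=q-1$. The matrix $J$ has at most $\binom n2$ rows, each
with $n-2=d+c$ ones, and the claim follows.
\end{proof}

Propositions~\ref{prop:sharp} and~\ref{prop:homology} limit two particular
methods. Neither is a lower bound for \CC{} itself. The question that remains
is whether \CC{} for matrices with short rows can be solved in time
$f(c)(m+n)^{O(1)}$.

\end{document}
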